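# A short proof of the isolated vertex theorem for segment hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveros, O'Neill and Zerbib proved that for $r\ge3$ every intersecting $r$-segment hypergraph has a vertex lying in only one edge, and so can be covered by $r-1$ vertices. We give a short, self-contained proof that replaces their case analysis by a congruence modulo 3. A second, independent argument improves the covering bound to $(p+1)/2$ for any prime $p\ge r$. This proves their conjectured bound $\lceil r/2\rceil$ for every prime $r\ge5$, and asymptotically for all $r$.

## 1. Introduction

An *$r$-segment hypergraph* $H$ is a nonempty family of subsets of $\mathbb Z^2$, called *edges*, such that each edge consists of $r$ consecutive integer points of a line and no line contains two edges. Its *vertices* are the points lying in some edge. A vertex is *isolated* if it lies in exactly one edge. We call $H$ *intersecting* if every two edges share a vertex. The *covering number* $\tau(H)$ is the least size of a set of vertices meeting every edge.

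The following is the main theorem of Oliveros, O'Neill and Zerbib [1, Theorem 3.3].

**Theorem 1.** *Every intersecting $r$-segment hypergraph $H$ with $r\ge3$ has an isolated vertex. In particular, $\tau(H)\le r-1$.*

### Previous work

The proof in [1] is the only proof of Theorem 1 known to us. It takes a triangle of least area bounded by three edges, and splits into two cases according to which corners are endpoints of those edges. Each case needs its own construction of a smaller triangle. The second case also eliminates several positions of auxiliary edges, using three separate parallelism arguments, and then makes a second extremal choice. The argument is guided by three figures.

The same paper conjectures that $\tau(H)\le\lceil r/2\rceil$ for intersecting $H$ and $r\ge5$ [1, Conjecture 4.1]. For each $r\ge5$ it constructs an intersecting example with $r$ edges and $\tau=\lceil r/2\rceil$ [1, Theorem 4.4]. It proves the conjecture for $r=5$ by an enumeration with four main cases, one of which is written out [1, Theorem 4.7]. Vázquez-Ávila [2] later gave covering bounds for intersecting straight line systems under hypotheses on their 2-packing number, with consequences for certain segment hypergraphs.

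### What is new

Section 2 proves Theorem 1 at full strength, with one extremal choice, no analysis of endpoints or configurations, no figures and no cited results. Two changes make this possible.

- We minimise area over a larger class of triangles, in which only *one* side has to lie along an edge. Extending any side of a minimal triangle of edges by one step then gives another minimal triangle, and this forces a new edge.
- Two of the forced edges are parallel modulo 3, whichever way the sides were extended. So it no longer matters where the edges end.

The lemma in Section 2 adapts the nearest-point argument from Lang's proof of the dual Sylvester–Gallai theorem [3]. The idea of minimising an area comes from [1], whose last step is also related to that lemma.

Section 3 gives a separate proof of the covering bound, in the following stronger form, which we believe is new.

**Theorem 2.** *Let $H$ be an intersecting $r$-segment hypergraph with $r\ge3$, and let $p\ge r$ be prime. Then either some vertex lies in every edge, or $H$ has at most $p+1$ edges. In particular, $\tau(H)\le(p+1)/2$.*

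Both proofs use the following immediate consequence of the definitions, valid for intersecting $H$.

> $(*)$ The lines of two distinct edges cross at exactly one point, and this point is a vertex of both edges.

## 2. Proof of Theorem 1

If $v$ is an isolated vertex of the edge $e$, then $e\setminus\{v\}$ meets every edge, so $\tau(H)\le r-1$. Suppose then, for a contradiction, that every vertex lies in at least two edges.

Write $x\sim y$ if $x$ and $y$ are consecutive points of an edge. Call a vertex *nearest* to an edge $e$ if, among all vertices, it has the least positive distance from the line of $e$.

**Lemma.** *If $v$ is nearest to $e$, then $\{x\in e: x\sim v\}$ is a run of at least two consecutive points of $e$.*

*Proof.* Each edge through $v$ meets $e$ at a point $x$ with $x\sim v$, since a vertex between $x$ and $v$ would be nearer than $v$. There are at least two such edges, and so at least two such points.

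Now let $y\in e$ lie strictly between two such points $x$ and $z$, and let $f\ne e$ be an edge through $y$. The line of $f$ enters the triangle $xvz$ at $y$ and leaves it through the side $vx$ or $vz$. By $(*)$ the exit point is a vertex of $f$. It is off the line of $e$ and cannot be nearer than $v$, so it is $v$. Hence $y\sim v$ as well. $\square$

**A minimal triangle.** Let $\Delta$ be the least positive area of a triangle $xyz$, where $x\sim y$ and $z$ is any vertex. Such triangles exist because there are at least two edges, and the minimum exists because their areas lie in $\frac12\mathbb Z$. Whenever $x\sim y$ and $xyz$ has area $\Delta$, the vertex $z$ is nearest to the edge through $x$ and $y$.

Apply the Lemma to one such apex $c=z$. Since the points of an edge are equally spaced, we obtain a triangle $abc$ of area $\Delta$ with
$$a\sim b,\qquad b\sim c,\qquad c\sim a .$$

**Two forced edges.** As $r\ge3$, the edge through $a$ and $b$ contains a point $q\in\{2a-b,\ 2b-a\}$. We claim that $q\sim c$.

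By the symmetry between $a$ and $b$, it suffices to check this for $q=2a-b$. Then $q\sim a$, and the triangle $acq$ has area $\Delta$. The Lemma, applied to $q$ and the edge through $a$ and $c$, gives $q\sim c$ or $q\sim 2a-c$. Since $(2a-c)-q=b-c$, the second option would give an edge through $q$ parallel to the edge through $b$ and $c$, contrary to $(*)$. So $q\sim c$.

In the same way, there is a point $q'\in\{2a-c,\ 2c-a\}$ with $q'\sim b$.

**The two edges are disjoint.** Take affine coordinates $(X,Y)$ with $a=(0,0)$, $b=(1,0)$ and $c=(0,1)$. Then $q=(s,0)$ and $q'=(0,t)$ with $s,t\in\{-1,2\}$, so $s\equiv t\equiv-1\pmod 3$.

- Since $q\sim c$, every point of the edge through $c$ and $q$ has the form $(ks,\,1-k)$ with $k\in\mathbb Z$. It satisfies $X-Y\equiv-1\pmod3$.
- Since $q'\sim b$, every point of the edge through $b$ and $q'$ has the form $(1-k,\,kt)$ with $k\in\mathbb Z$. It satisfies $X-Y\equiv1\pmod3$.

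These two edges share no vertex, a contradiction. $\blacksquare$

## 3. Proof of Theorem 2

This section is independent of Section 2. The argument is in the spirit of Szemerédi's proof of the prime case of Graham's gcd conjecture; see [4] for that problem. Reduction modulo an integer is also used in [1], to construct colourings.

If some vertex lies in every edge, then $\tau(H)=1$. Assume that no vertex does. For each edge $e$, let $u_e$ be the difference of two consecutive points of $e$. By $(*)$ these vectors are pairwise linearly independent, so they generate a sublattice of $\mathbb Z^2$ of rank 2. Write them in a basis of that sublattice. They are then integer vectors whose reductions modulo $p$ span $\mathbb F_p^2$.

For distinct edges $e,f$, let $w(e,f)$ be the exponent of $p$ in the nonzero integer $\det(u_e,u_f)$. We claim that $w(e,f)=w(e,g)$ for all distinct $e,f,g$.

If $e,f,g$ have no common vertex, walking around the triangle they form gives
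$$iu_e+ju_f+ku_g=0$$
with integers satisfying $0<|i|,|j|,|k|\le r-1<p$. Hence $j\det(u_e,u_f)=-k\det(u_e,u_g)$, and the claim follows. If $e,f,g$ share a vertex, choose an edge $h$ that misses it. What we have just proved gives $w(e,f)=w(e,h)=w(e,g)$.

Since $w$ is symmetric, the claim shows that it is constant. The constant is 0, because the $u_e$ span $\mathbb F_p^2$. So the $u_e$ span pairwise distinct one-dimensional subspaces of $\mathbb F_p^2$, and there are only $p+1$ such subspaces.

Finally, pair off the edges, leaving at most one over. Choose a common vertex for each pair and any vertex of the leftover edge. As $p+1$ is even, this gives $\tau(H)\le(p+1)/2$. $\blacksquare$

**Consequences.**

1. Bertrand's postulate says that for every integer $n\ge2$ there is a prime $p$ with $n<p<2n$. Taking $n=r-1$ gives $r\le p\le2r-3$, and we recover $\tau(H)\le r-1$.
2. If $r\ge 3$ is prime, then $\tau(H)\le\lceil r/2\rceil$. This proves [1, Conjecture 4.1] for every prime $r\ge5$. The case $r=5$ is [1, Theorem 4.7], now obtained without enumeration.
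3. By the prime number theorem, the least prime $p\ge r$ is $(1+o(1))r$. Together with the examples of [1, Theorem 4.4], this shows that the largest covering number of an intersecting $r$-segment hypergraph is $(\frac12+o(1))r$. Likewise, the largest number of edges when no vertex lies in all of them is $(1+o(1))r$, which answers [1, Question 4.9] asymptotically.

We do not settle the exact bound $\lceil r/2\rceil$ for composite $r$.

## 4. A remark on line arrangements

The proof in Section 2 used the lattice only to know that edges are equally spaced and that $\Delta$ exists. It used $r\ge3$ only to extend two sides of the triangle $abc$. It therefore also proves the following.

**Corollary 3.** *Let $\mathcal L$ be a finite set of pairwise non-parallel lines in $\mathbb R^2$. Suppose that on each line the crossing points with the other lines are equally spaced. Then all the lines, with at most one exception, pass through a common point.*

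*Proof.* Suppose the lines are not all concurrent. Then each has at least two crossing points. Take the set of crossing points on each line as an edge. Property $(*)$ holds, no vertex is isolated, and $\Delta$ exists by finiteness.

Section 2 produces the triangle $abc$, and reaches a contradiction if two of the three edges along its sides have at least three points each. So two of these edges have exactly two points; say they are $\{a,c\}$ and $\{b,c\}$. Every line of $\mathcal L$ meets both of these sets. It therefore passes through $c$ or is the line $ab$. $\square$

## References

[1] D. Oliveros, C. O'Neill and S. Zerbib, *The geometry and combinatorics of discrete line segment hypergraphs*, Discrete Math. 343 (2020), 111825; arXiv:1807.04826. Statement numbers refer to the arXiv version.

[2] A. Vázquez-Ávila, *On transversal numbers of intersecting straight line systems and intersecting segment systems*, arXiv:2101.04708 (2021).

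[3] G. D. W. Lang, *The dual of a well-known theorem*, Math. Gazette 39 (1955), 314.

[4] R. Balasubramanian and K. Soundararajan, *On a conjecture of R. L. Graham*, Acta Arith. 75 (1996), 1–38.
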